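\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=7ex}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
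\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}
\title[Finite lattices of closed ideals]{The finite lattices of closed ideals of algebras of bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10, 47L10; Secondary 06F07, 46B03, 47L20}

\begin{abstract}
We determine exactly which finite lattices arise as the lattice of closed two-sided ideals of the algebra $\sB(X)$ of bounded operators on a non-zero Banach space~$X$. They are the lattices that have a single atom and can be residuated; the latter means that they admit an associative multiplication which distributes over joins and has the top element as its identity. The space~$X$ can always be chosen separable.

In particular, every finite distributive lattice with one atom occurs, and so does every finite lattice with one atom and one coatom, modular or not. In the six-element lattice found by Kania and Laustsen, the interval between the compact operators and the intersection of the two maximal ideals can be replaced by an arbitrary finite lattice.

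The main step is to show that every finite residuated lattice, together with its multiplication, is the lattice of closed ideals of a unital Banach algebra.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\noindent
For a Banach algebra $\fA$ over $\K=\mathbb{R}$ or $\K=\mathbb{C}$, let $\Id\fA$ denote the lattice of its closed ideals; `ideal' always means two-sided ideal. We are concerned with the algebra $\sB(X)$ of bounded operators on a Banach space~$X$, and we write $\sK(X)$ for the ideal of compact operators. Building on Argyros and Haydon's solution of the scalar-plus-compact problem~\cite{ah}, Kania and Laustsen~\cite{kl} found a space for which $\Id\sB(X)$ is finite without being a chain.

\begin{theorem}[Kania and Laustsen]\label{thmKL}
There is a Banach space $Z$ such that $\sB(Z)$ has precisely six closed ideals: $\{0\}$, $\sK(Z)$, two maximal ideals, their intersection, and~$\sB(Z)$.
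\end{theorem}

This raises the question of which finite lattices can occur. The answer involves a notion due to Ward and Dilworth \cite{wd,di}.

\begin{definition}
A \emph{finite residuated lattice} is a finite lattice with an associative multiplication such that the top element~$1$ is a two-sided identity and
\[ x(y\vee z)=xy\vee xz,\qquad (y\vee z)x=yx\vee zx \]
for all $x,y,z$. (Such an object is also called a finite integral quantale.) A finite lattice \emph{can be residuated} if it admits a multiplication of this kind.
\end{definition}

Our main result is the following classification, valid over both scalar fields.

\begin{theorem}\label{main}
Let $L$ be a finite lattice with at least three elements. Then the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\cong\Id\sB(X)$ for some Banach space $X$;
\item $L\cong\Id\sB(X)$ for some Banach space $X$ which has a finite-dimensional Schauder decomposition (FDD);
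\item $L$ has exactly one atom and can be residuated.
\end{enumerate}
\end{theorem}

The two smaller lattices correspond to finite-dimensional spaces. Condition~(c) can be tested by a finite search, and it is often easy to verify by hand. For a finite lattice~$K$, let $K\dotplus 2^n$ be the lattice obtained by placing the Boolean lattice~$2^n$ above~$K$ and identifying its bottom with the top of~$K$.

\begin{corollary}\label{examples}
Each of the following lattices is isomorphic to the lattice of non-zero closed ideals of $\sB(X)$ for some separable Banach space~$X$:
\begin{enumerate}
\item every finite distributive lattice;
\item $K\dotplus 2^1$ and $K\dotplus 2^2$ for every finite lattice $K$.
\end{enumerate}
In contrast, if $K$ is the five-element lattice with three atoms, then there is no Banach space~$X$ such that the non-zero closed ideals of $\sB(X)$ form the lattice $K\dotplus 2^3$.
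\end{corollary}

The non-zero ideals in Theorem~\ref{thmKL} form the lattice $K\dotplus 2^2$, where $K$ is the two-element chain.

\begin{remark}
Besides Theorem~\ref{thmKL}, the closest earlier results are these.
\begin{enumerate}
\item Tarbard~\cite{ta} realized finite chains of arbitrary length.
\item In a note added in proof, Kania and Laustsen~\cite{kl} realized the finite Boolean lattices with a new bottom element adjoined.
\item Liu and Shen~\cite{ls1} have recently shown that bounded inverse limits of sequences of finite-dimensional unital Banach algebras, with quotient maps as bonding maps, are Calkin algebras $\sB(X)/\sK(X)$. This includes all finite-dimensional unital algebras. If an algebra in their class has only finitely many closed ideals, then it is finite-dimensional, and its ideal lattice is therefore distributive (see~\cite{ja}).
\item Various infinite lattices arise from the Calkin algebras constructed by Motakis~\cite{mo} and by Liu and Shen \cite{ls1,ls2}.
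\end{enumerate}
We know of no earlier example in which $\Id\sB(X)$ is finite and not distributive. Theorem~\ref{main} does not extend verbatim to infinite lattices, which we do not attempt to classify: the chain $\omega+1$ has one atom and is residuated by its meet, but it has no coatom.
\end{remark}

The necessity of condition~(c) is elementary, because closed ideals can be multiplied. Our second main result shows that, in the finite case, this multiplication obeys no further laws. We call a unital Banach algebra \emph{approximately finite-dimensional} if it contains an increasing sequence of finite-dimensional unital subalgebras with dense union.

\begin{theorem}\label{algebra}
Let $Q$ be a finite residuated lattice with at least two elements. Then there are a unital Banach algebra~$\fA$ and a lattice isomorphism $x\mapsto I_x$ of~$Q$ onto $\Id\fA$ such that
\[ I_{xy}=\overline{\operatorname{span}}\,\{ab: a\in I_x,\ b\in I_y\}\qquad (x,y\in Q). \]
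Moreover, $\fA$ is approximately finite-dimensional and has the Schur property.
\end{theorem}

The ideals of a ring form a modular lattice, so in general the sums $I_x+I_y$ cannot be closed, and an element can generate its closed ideal only approximately. To control all elements of the completed algebra, we borrow an idea from Read's operators without invariant subspaces~\cite{re}: we use operators of very large norm whose action on the tail of the space remains bounded.

The last two properties in Theorem~\ref{algebra} allow us to pass from $\fA$ to a Banach space by means of the following tool.

\begin{proposition}\label{calkin}
Let $\fA$ be a non-zero, approximately finite-dimensional, unital Banach algebra with the Schur property. Then there is a Banach space $X$ with an FDD such that $\sB(X)/\sK(X)\cong\fA$ as Banach algebras.
\end{proposition}

Its proof is an algebra-valued version of the argument in~\cite{ah}, which we give in full in Section~\ref{secX}. Theorem~\ref{algebra} is proved in Sections \ref{secQ} and~\ref{secA}, and the remaining results in Section~\ref{secL}.

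\section{Finite-dimensional algebras filtered by a residuated lattice}\label{secQ}
\noindent
In this section and the next, $Q$ is a fixed finite residuated lattice with $0\ne1$. Its multiplication is monotone, so $xy\le x\wedge y$.

\subsection*{Primes and meet-irreducible elements}
An element $m\ne1$ is \emph{meet-irreducible} if there is a least element $m^*$ strictly above it. An element $p\ne1$ is \emph{prime} if $xy\le p$ implies that $x\le p$ or $y\le p$. For $m\ne1$ and $d\ne0$, set
\begin{align*}
S(m)&=\text{the set of minimal elements of }\{x: x\not\le m\},\\
M(d)&=\text{the set of maximal elements of }\{x: d\not\le x\},\\
N(d)&=\{m\in M(d): m\text{ is not prime}\}.
\end{align*}

\begin{lemma}\label{lattice}
\begin{enumerate}
\item For each prime $p$, there is $e_p\in Q$ such that $x\not\le p$ if and only if $e_p\le x$. We have $e_p^2=e_p$, and $p$ is meet-irreducible with $e_p\le p^*$. Every coatom is prime, and $\bigvee_p e_p=1$.
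\item Let $m$ be meet-irreducible, but not prime. Then $m^*m^*\le m$, and there are primes $p$ and~$q$ such that $pm^*\le m$, $m^*q\le m$ and $e_pje_q=j$ for each $j\in S(m)$.
\item Each $m\in M(d)$ is meet-irreducible, and $d\le m^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The set $\{x:x\not\le p\}$ is upward closed and closed under products, and hence under meets. Its least element $e_p$ is idempotent, and $p^*=p\vee e_p$. If $p$ is a coatom and $x,y\not\le p$, then $1=(x\vee p)(y\vee p)\le xy\vee p$, so $p$ is prime. Thus $\bigvee_pe_p$ lies below no coatom.

(ii). Let $p$ be the largest element with $pm^*\le m$. Then $m\le p\ne1$, and $x\not\le p$ if and only if $xm^*\vee m=m^*$. The set of such $x$ is closed under products, so $p$ is prime. Hence $p\ne m$, so that $m^*\le p$ and $m^*m^*\le m$. Define $q$ symmetrically. For $j\in S(m)$ we have $m^*\le j\vee m$, and therefore $m^*=e_pm^*e_q\vee m\le e_pje_q\vee m$. Thus $e_pje_q\not\le m$, and minimality gives $e_pje_q=j$.

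(iii). Every $x>m$ satisfies $x\ge m\vee d>m$.
\end{proof}

\subsection*{$Q$-algebras}
A \emph{$Q$-algebra} is a finite-dimensional unital algebra $A$ with a distinguished basis, each element $a$ of which has a \emph{degree} $\deg a\in Q\setminus\{0\}$ and a \emph{length} $\ell(a)\in\N_0$, subject to the following rule: the product $aa'$ of two basis elements is a linear combination of basis elements of degree at most $(\deg a)(\deg a')$ and length at least $\ell(a)+\ell(a')$.

Let $A_x$ be the span of the basis elements of degree at most~$x$, and $A^+$ the span of those of positive length. These are ideals, $A^+$ is nilpotent, and
\[ A_0=\{0\},\qquad A_1=A,\qquad A_xA_y\subseteq A_{xy},\qquad A_x\cap A_y=A_{x\wedge y}. \]
A linear map $\theta\colon A\to B$ between $Q$-algebras is \emph{filtered} if $\theta(A_x)\subseteq B_x$ for all~$x$. We call $B$ an \emph{extension} of~$A$ if $A$ is a unital subalgebra of~$B$ and $A\cap B_x=A_x$ for all~$x$; no relation between the bases or the lengths is required.

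Let $W$ be a finite set of \emph{letters}, each with a degree and a positive length. The algebra $A\langle W\rangle$ obtained by adjoining them freely to~$A$ has a basis consisting of the \emph{words} $a_0w_1a_1\cdots w_ka_k$, where $k\ge0$, $w_i\in W$, and the $a_i$ are basis elements of~$A$. The degree of a word is the product of the degrees of its factors, and its length is the sum of their lengths. Factoring out the words which have degree~$0$ or contain at least $\nu$ letters, we obtain an extension $A\langle W\rangle_\nu$ of~$A$.

Our construction begins with the algebra spanned by pairwise orthogonal idempotents~$c_p$, one for each prime~$p$, where $\deg c_p=e_p$ and $\ell(c_p)=0$. Adjoin a letter $g_x$ of degree~$x$ and length~$1$ for each $x\in Q$, with $\nu=3$, and call the result $A^{(0)}$. Since $1=\sum_pc_p$ and $\bigvee_pe_p=1$, every extension $A$ of $A^{(0)}$ satisfies
\begin{equation}\label{generators}
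g_x\in A_x,\qquad g_xg_y\in A_z\iff xy\le z,\qquad c_p\in A_z\iff e_p\le z.
\end{equation}
Let $A_x^\circ\subseteq A_x$ be the ideal of $A$ generated by $\{c_p:e_p\le x\}$. An extension $A$ of $A^{(0)}$ is \emph{admissible} if $A_x\subseteq A_x^\circ+A^+$ for each $x\in Q$. Clearly $A^{(0)}$ is admissible, and so is $A\langle W\rangle_\nu$ whenever $A$ is.

The algebra $A^e=A\otimes A^{\mathrm{op}}$ acts on every $A$-bimodule by $(u\otimes v)y=uyv$; the resulting maps are the \emph{elementary operators}. For a functional~$\psi$ and a vector~$w$, we write $\psi\otimes w$ for the map $y\mapsto\psi(y)w$. The next two lemmas make prescribed linear maps elementary.

\begin{lemma}\label{toeplitz}
Let $D$ be admissible, and let $\theta_1,\ldots,\theta_r\colon D\to D$ be filtered linear maps which send each basis element $a$ into the span of the basis elements of length at least $\ell(a)+2$. Then $D$ has an admissible extension containing elements $u_i,v_i$ such that $u_iyv_i=\theta_i(y)$ for all $y\in D$ and $i\le r$.
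\end{lemma}

\begin{proof}
Adjoin letters $u_i,v_i$ of degree~$1$ and length~$1$ freely, and impose the rewriting rules $u_iav_i\to\theta_i(a)$. Each rewriting removes two letters. Two different rewritings of the same word involve disjoint pairs of letters, so they commute. Hence the final outcome does not depend on the order of rewriting, and the words to which no rule applies form a basis of an associative algebra containing~$D$. (This is the unambiguous case of Bergman's diamond lemma~\cite{be}.) Rewriting does not raise degrees or lower lengths. We may therefore factor out the words which have degree~$0$ or are longer than every basis element of~$D$. The quotient is an extension of~$D$, and it is admissible because all its new basis elements have positive length.
\end{proof}

The second lemma uses diagonal embeddings like those of Goodearl~\cite{go}. The matrix algebra $\Mat_k(D')$ over a $Q$-algebra $D'$ is a $Q$-algebra, with degrees and lengths taken entrywise.

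\begin{lemma}\label{amplify}
Let $D'$ be an admissible extension of an admissible algebra~$D$, let $\rho\colon D\to\Mat_k(D')$ be a filtered, not necessarily unital, homomorphism, and set $\iota(y)=\diag(y,\rho(y))$. Then $D$ has an admissible extension $B$ such that the following hold for each $w\in D$.
\begin{enumerate}
\item Let $\psi\in D^*$ and $\tau\in D'$. Suppose that $y\mapsto\psi(y)\tau$ is a sum of maps of the form $y\mapsto u\,\iota(y)_{\alpha\beta}\,v$ with $u,v\in D'$, and that all entries of $\iota(w)$ lie in the ideal of~$D'$ generated by~$\tau$. Then $\psi\otimes w$ is the restriction to~$D$ of an element of~$B^e$.
\item If all entries of $\iota(w)$ lie in $(D')_x^\circ$, then $w\in B_x^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $V=\Mat_{k+1}(D')$, $f=\iota(1)$ and $B=fVf$, and let $C$ be the kernel of the projection $y\mapsto fyf$. We first find a basis for~$B$. Call the pair $(\deg a,\ell(a))$ the \emph{type} of~$a$, and write $(x,l)\le(x',l')$ if $x\le x'$ and $l\ge l'$. The span $V_\lambda$ of the basis elements of type at most~$\lambda$ is an ideal, so $V_\lambda=(B\cap V_\lambda)\oplus(C\cap V_\lambda)$. Choose a complement $B^\lambda$ of $\sum_{\mu<\lambda}B\cap V_\mu$ in $B\cap V_\lambda$, and define $C^\lambda$ similarly. Then $B\cap V_\lambda=\sum_{\mu\le\lambda}B^\mu$, and the spaces $B^\lambda$ and $C^\lambda$ together span~$V$. Their sum is direct because $\dim B^\lambda+\dim C^\lambda$ is the number of basis elements of~$V$ of type~$\lambda$. Taking a basis of each $B^\lambda$ and giving its members type~$\lambda$, we make $B$ into a $Q$-algebra with $B_x=fV_xf$ and $B^+=fV^+f$.

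Since $\rho$ is filtered and $\iota(y)_{11}=y$, the algebra $B$ is an extension of~$D$ when $D$ is identified with~$\iota(D)$. Multiplication by matrix units shows that a matrix whose entries lie in $(D')_x^\circ$ belongs to the ideal of~$V$ generated by $\{\iota(c_p):e_p\le x\}$. Its compression by~$f$ therefore lies in $B_x^\circ$. This proves~(ii) and the admissibility of~$B$. In the same way, the hypotheses of~(i) give $u_i,v_i\in V$ such that $\sum_iu_i\iota(y)v_i=\psi(y)\iota(w)$ for $y\in D$, and we may replace $u_i$ and~$v_i$ by $fu_if$ and~$fv_if$.
\end{proof}

\subsection*{Resolutions}
Suppose that a closed ideal is contained in none of the ideals $I_m$ for $m\in M(d)$. We want it to contain each $b\in I_d$. To this end we shall approximate~$b$ by a sum of elements~$w_m$, each of which can be recovered from an element outside~$I_m$ by an elementary operator. The following definition is the algebraic part of this plan; the subalgebra~$J$ collects the errors, which will later be given small norm.

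\begin{definition}\label{resolution}
Let $A$ be admissible, let $N$ be a set of meet-irreducible elements, and let $b\in A$. Suppose that, for each $m\in N$, we have $b\in A_{m^*}$ and are given $\phi_m\in A^*$ with $\phi_m(A_m)=\{0\}$. A \emph{resolution} of $(b,(\phi_m)_{m\in N})$ consists of
\begin{itemize}
\item admissible extensions $A\subseteq D\subseteq B$;
\item a nilpotent subalgebra $J$ of $D$ with $AJ+JA\subseteq J$;
\item for each $m\in N$, an element $w_m\in D$, an extension $\psi_m\in D^*$ of~$\phi_m$, and a map $\Theta_m\colon D\to D$ which is the restriction of an element of~$B^e$,
\end{itemize}
such that, for all $z\in Q$ and $m,m'\in N$:
\begin{enumerate}[label=(R\arabic*)]
\item $A\cap(J+D_z)=A_z$; in particular, $A\cap J=\{0\}$;
\item $(\Theta_m-\psi_m\otimes w_m)(D)\subseteq J$, $\psi_m(J)=\{0\}$ and $\Theta_m(J^2)=\{0\}$;
\item for all $a,a'\in A$, $k,k'\in J$ and $y\in D$,
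\[ \Theta_{m'}\bigl((a+k)(\Theta_my)(a'+k')\bigr)=\delta_{m,m'}\,\phi_m(aba')\,\Theta_my; \]
\item $w_m-b\in J+D_m$, and $w_m\in J+D_z$ whenever $z\not\le m$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{primestep}
Let $A$ be admissible, let $p$ be prime, and let $\phi_p\in A^*$ annihilate~$A_p$. Then $(c_p,\phi_p)$ has a resolution, with $N=\{p\}$, in which $w_p=c_p$.
\end{proposition}

\begin{proof}
Take $D=A$, $J=\{0\}$ and $\Theta_p=\phi_p\otimes c_p$; then (R1)--(R4) are immediate. Choose a representation $\pi\colon A\to\Mat_k(\K)$ with kernel~$A_p$. The homomorphism $\rho(a)=(\pi(a)_{\alpha\beta}c_p)_{\alpha,\beta}$ is filtered by Lemma~\ref{lattice}(i), and $\phi_p$ is a linear combination of the entries of~$\pi$. Now apply Lemma~\ref{amplify}(i) with $D'=A$ and $\tau=w=c_p$.
\end{proof}

\begin{proposition}\label{splitstep}
Let $A$ be admissible, let $d\ne0$ and $b\in A_d\cap A^+$, and let $\phi_m\in A^*$ annihilate $A_m$ for each $m\in N(d)$. Then $(b,(\phi_m)_{m\in N(d)})$ has a resolution such that
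\begin{equation}\label{splitting}
b-k_0-\sum_{m\in N(d)}w_m\in B_d^\circ\qquad\text{for some }k_0\in J.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\nu\in\N$ such that $\ell(a)\le\nu-2$ for every basis element $a$ of~$A$. Let $W$ consist of letters $w_{m,j}$ of degree~$j$ and length~$3\nu$, where $m\in M(d)$ and $j\in S(m)$, and set $D=A\langle W\rangle_\nu$. For each $m\in M(d)$, select one of the letters $w_{m,j}$ and call it~$w_m$. Let $R$ be the span of
\[ k_0=b-\sum_{m\in M(d)}w_m\qquad\text{and all the differences }w_{m,j}-w_m, \]
and let $J$ be the non-unital subalgebra of $D$ generated by~$ARA$. It is nilpotent because it is contained in~$D^+$.

\smallskip\noindent\emph{Condition \textup{(R4)}.} If $m\in M(d)$ and $z\not\le m$, then some $j\in S(m)$ lies below~$z$, so $w_m\in J+D_z$. Since $M(d)$ is an antichain, this gives $w_{m'}\in J+D_m$ for $m'\ne m$, and hence $w_m-b\in J+D_m$.

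\smallskip\noindent\emph{Condition \textup{(R1)}.} Fix $z\in Q$. For a basis element $a$ of $A$ and a word~$y$, let $z(a,y)$ be the largest $x\in Q$ with $(\deg a)x(\deg y)\le z$. Choose $m(a,y)\in M(d)$, in such a way that $z(a,y)\le m(a,y)$ whenever $d\not\le z(a,y)$. Define a linear map $\Lambda\colon A\langle W\rangle\to A$ by recursion on the number of letters: $\Lambda$ is the identity on~$A$, and
\[ \Lambda(aw_{m,j}y)=\begin{cases}\Lambda(aby)&\text{if }m=m(a,y),\\ 0&\text{otherwise.}\end{cases} \]
This map has three properties. First, it annihilates $AR\,A\langle W\rangle$, by its definition. Second, since $b\in A^+$, induction shows that it maps a word with $k$ letters and first factor~$a$ into the span of the basis elements of length at least $\ell(a)+k$. So it annihilates the words with at least $\nu$ letters.

Third, it maps each word of degree at most~$z$ into~$A_z$. Indeed, if $aw_{m,j}y$ is such a word, then $j\le z(a,y)$. If $d\le z(a,y)$, then $aby$ is a combination of words of degree at most~$z$ with fewer letters, and induction applies. Otherwise $j\le m(a,y)$, whereas $j\not\le m$, so the word is mapped to~$0$.

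An element $a\in A\cap(J+D_z)$, regarded as an element of $A\langle W\rangle$, is a linear combination of elements of these three kinds. Hence $a=\Lambda a\in A_z$.

\smallskip\noindent\emph{Conditions \textup{(R2)} and \textup{(R3)}.} Let $m\in N(d)$. Assign each basis element of $A$ outside $A_m$ to some $j\in S(m)$ below its degree. This gives a decomposition $\phi_m=\sum_{j\in S(m)}\phi_{m,j}$, where $\phi_{m,j}$ annihilates $A_x$ unless $j\le x$.

From now on, $s$ denotes a pair $(m,j)$ with $m\in N(d)$ and $j\in S(m)$, and $p,q$ are the primes attached to this~$m$ by Lemma~\ref{lattice}(ii). Since $d\le m^*$, the bilinear form $\phi_m(aba')$ vanishes if $a\in A_p$ or $a'\in A_q$. Moreover,
\begin{equation}\label{context}
(\deg a)j(\deg a')=j\qquad\text{for basis elements }a\notin A_p\text{ and }a'\notin A_q.
\end{equation}
We may therefore define $\psi_s\in D^*$ by
\[ \psi_s(a)=\phi_s(a),\qquad \psi_s(aw_sa')=\phi_m(aba')\qquad(a,a'\in A), \]
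and $\psi_s=0$ on all other words. Set
\[ \psi_m=\sum_{j\in S(m)}\psi_{m,j},\qquad \Theta_m=\sum_{j\in S(m)}\psi_{m,j}\otimes w_{m,j}. \]
Let $G$ be the ideal of $D$ generated by $b$ and~$W$, so that $J\subseteq G$. Each $\psi_s$ annihilates~$G^2$. To see this, consider a product of elements of~$A$ and at least two factors from $\{b\}\cup W$. The value of $\psi_s$ on it is either~$0$, or the value of $\phi_s$ or~$\phi_m$ on an element of $A_{d^2}$; and $d^2\le m^*m^*\le m$.

It follows that $\Theta_m(J^2)=\{0\}$. Since $\psi_m$ annihilates $ARA$ by its definition, and $J=\operatorname{span}(ARA)+J^2$, we also have $\psi_m(J)=\{0\}$. The first part of (R2) holds because $w_{m,j}-w_m\in J$. Finally, (R3) follows from the fact that $(a+k)w_s(a'+k')-aw_sa'\in G^2$.

\smallskip\noindent\emph{The extension $B$.} For each $s=(m,j)$, introduce a further letter $t_s$ of degree~$j$ and length~$\nu$, and consider the admissible extension $A\langle W\cup\{t_s\}_s\rangle_\nu$ of~$D$. For each prime~$r$, choose $\chi_r\in A^*$ with $\chi_r(A_r)=\{0\}$ and $\chi_r(c_r)=1$. Define linear maps on this extension by
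\[ a\mapsto\phi_s(a)t_s,\qquad at_sa'\mapsto\chi_p(a)\chi_q(a')w_s,\qquad a\mapsto\chi_r(a)w_r\quad(r\in M(d)\setminus N(d)), \]
each being zero on all other words. They are filtered by the choice of~$\phi_s$, by~\eqref{context}, and because $S(r)=\{e_r\}$, respectively. They raise lengths by at least~$2$.

Let $D'$ be the extension given by Lemma~\ref{toeplitz}. Set $\tau_s=c_pt_sc_q\in D'_j$, and write $y_0\in A$ for the letter-free part of $y\in D$. Then
\begin{equation}\label{written}
w_s\in D'\tau_sD',\qquad w_r\in D'c_rD',\qquad \phi_s(y_0)\tau_s=u_syv_s\quad(y\in D)
\end{equation}
for suitable $u_s,v_s\in D'$.

Fix $s$. Let $\pi$ and $\pi'$ be the natural representations of $A$ on $A/A_p$ and on $(A/A_q)^*$, written as scalar matrices, and define $Y\colon(A/A_q)^*\to A/A_p$ by $Yf=f(1)1$. Then $\pi(a)Y\pi'(a')$ is the map $f\mapsto f(a')a$. Hence there is a linear functional~$\lambda$ such that $\lambda(\pi(a)Y\pi'(a'))=\phi_m(aba')$ for all $a,a'\in A$. Put $\partial(aw_sa')=\pi(a)Y\pi'(a')$, and $\partial=0$ on all other words. By \eqref{context} and Lemma~\ref{lattice}(i),
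\[ \rho_s(y)=\begin{pmatrix}\pi(y_0)\,c_p&\partial(y)\,\tau_s\\ 0&\pi'(y_0)\,c_q\end{pmatrix}\qquad(y\in D) \]
is a well-defined filtered map into a matrix algebra over~$D'$. It is a homomorphism because $\partial(yy')=\pi(y_0)\partial(y')+\partial(y)\pi'(y_0')$.

Let $B$ be given by Lemma~\ref{amplify}, applied to the diagonal sum of the maps~$\rho_s$. We have $\psi_s(y)\tau_s=u_syv_s+\lambda(\partial y)\tau_s$, and the entries of $\iota(w_s)$ are $w_s$ and scalar multiples of~$\tau_s$. By \eqref{written} and Lemma~\ref{amplify}(i), each $\psi_s\otimes w_s$, and hence each~$\Theta_m$, is the restriction of an element of~$B^e$. For $r\in M(d)\setminus N(d)$ we have $e_r\le d$, and the only non-zero entry of $\iota(w_r)$ is~$w_r$. Thus $w_r\in B_d^\circ$ by Lemma~\ref{amplify}(ii), which proves~\eqref{splitting}.
\end{proof}

\section{The construction of the algebra $\fA$: the proof of Theorem~\ref{algebra}}\label{secA}

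\subsection*{Stable sets}
A compact subset $\Sigma$ of a finite-dimensional unital algebra is \emph{stable} if there are $c>0$ and $\kappa\in(0,1)$ such that every product of $n$ elements of~$\Sigma$ has norm at most~$c\kappa^n$. In other words, its joint spectral radius~\cite{rs} is less than~$1$. We need three standard facts.
\begin{itemize}
\item If $\Sigma$ is stable, then every finite-dimensional module has a norm for which the elements of~$\Sigma$ are \emph{strict contractions}, that is, have norm less than~$1$. One such norm is $y\mapsto\sup\{\kappa^{-n}\|\Psi y\|:n\ge0,\ \Psi\in\Sigma^n\}$.
\item Consequently, a stable set has a stable neighbourhood.
\item If $\Sigma$ acts as a stable set on every simple module, then it is stable. Indeed, $\Sigma$ is block triangular with respect to a composition series of the left regular module, and the off-diagonal blocks become small when the norms of the factors are suitably rescaled. In particular, stability can be tested modulo a nilpotent ideal.
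\end{itemize}

\subsection*{Stages}
For a $Q$-algebra $A$ and a meet-irreducible~$m$, let $H_m(A)$ be the $A$-bimodule $A_{m^*}/A_m$. If $B$ extends~$A$, then $H_m(A)\subseteq H_m(B)$.

\begin{definition}
A \emph{stage} is an admissible algebra $A$ together with a norm $\|\cdot\|$ on~$A$, a norm $|\cdot|_m$ on each $H_m(A)$, and a finite set $\sP(A)$ of pairs $(\Phi,F)$, where $\Phi\in A^e$ and $F\colon A\to A$ is linear, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\|aa'\|<\|a\|\,\|a'\|$ for all non-zero $a,a'\in A$;
\item $\Phi-F$ is a strict contraction on $A$ for each $(\Phi,F)\in\sP(A)$;
\item the set
\[ \Sigma(A)=\{a\otimes1,\ 1\otimes a:\|a\|\le1\}\cup\{\Phi:(\Phi,F)\in\sP(A)\} \]
is stable in $A^e$ and acts by strict contractions on each $H_m(A)$.
\end{enumerate}
\end{definition}

We do not require that $\|1\|=1$. The algebra $A^{(0)}$ becomes a stage if we take $\sP=\emptyset$, arbitrary norms $|\cdot|_m$, and a large multiple of any norm on~$A^{(0)}$. For $b\in A_{m^*}$ and $\phi\in A^*$ annihilating~$A_m$, we write $|b|_m$ and $|\phi|_m$ for the norms of the induced element of, and functional on,~$H_m(A)$.

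\begin{proposition}\label{norming}
Let $A$ be a stage, and take a resolution of $(b,(\phi_m)_{m\in N})$, where $|\phi_m|_m|b|_m\le1/2$ for each $m\in N$. Let $k_0\in J$ and $\eps>0$. Then $B$ can be made into a stage, and there are linear projections $P$ and $P_z$ $(z\in Q)$ of $B$ onto~$A$, elements $\Phi_m\in B^e$ and extensions $\tilde\psi_m\in B^*$ of $\phi_m$ $(m\in N)$, such that:
\begin{enumerate}
\item the norm of $B$ extends that of $A$, $\|y\|=\|Py\|+\|y-Py\|$ for $y\in B$, and $\|k_0\|\le\eps$;
\item $P_z(B_z)\subseteq A_z$ and $\|P_z-P\|\le\eps$ for each $z\in Q$;
\item for each meet-irreducible $m$, the norm of $H_m(B)$ extends that of $H_m(A)$, and $P_m$ maps $B_{m^*}$ into $A_{m^*}$ and induces a contraction $H_m(B)\to H_m(A)$;
\item $\sP(B)=\{(\Phi,FP):(\Phi,F)\in\sP(A)\}\cup\{(\Phi_m,\tilde\psi_m\otimes w_m):m\in N\}$;
\item $\|\tilde\psi_m-\phi_mP\|\le\eps$ and $\|\Phi_ma-\phi_m(a)w_m\|\le\eps\|a\|$ for $m\in N$ and $a\in A$.
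\end{enumerate}
\end{proposition}

\begin{proof}
Set $A'=A\oplus J$, and choose subspaces $U_1,U_2$ with $D=A'\oplus U_1$ and $B=D\oplus U_2$. Let $P$ be the projection onto $A$ along $J\oplus U_1\oplus U_2$, and let $\tilde\psi_m$ be the extension of~$\psi_m$ that vanishes on~$U_2$.

By (R1), $A\cap(J+B_z)=A_z$ for every~$z$. Hence there is a projection $P_z$ onto~$A$ which annihilates~$J$ and maps $B_z$ into~$A_z$. If $z$ is meet-irreducible, we can also arrange that $P_z(B_{z^*})\subseteq A_{z^*}$, by building up the kernel along the chain $J\subseteq J+B_z\subseteq J+B_{z^*}\subseteq B$.

\smallskip\noindent\emph{Step 1: the choice of $\Phi_m$.} For a compact set $K\subseteq J$ containing~$0$, let $\Sigma_K$ be the union of $\Sigma(A)$ and
\[ \{(a+k)\otimes1,\ 1\otimes(a+k): a\in A,\ \|a\|\le1,\ k\in K\}. \]
The natural homomorphism $\Psi\mapsto\Psi_0$ of $(A')^e$ onto $A^e$ has nilpotent kernel and maps $\Sigma_K$ onto~$\Sigma(A)$, so $\Sigma_K$ is stable. Take $\kappa\in[1/2,1)$ which bounds the norms of the elements of $\Sigma(A)$ on each~$H_m(A)$. If $\Psi$ is a product of $n\ge0$ elements of~$\Sigma_K$, then (R3) gives
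\[ \Theta_{m'}\Psi\Theta_m=\delta_{m,m'}\phi_m(\Psi_0b)\Theta_m,\qquad\text{where }|\phi_m(\Psi_0b)|\le\kappa^{n+1}. \]
Hence $\Sigma_K\cup\{\Theta_m:m\in N\}$ is a stable set of operators on~$D$.

Let $\mathscr{E}=\{\Phi\in B^e:\Phi D\subseteq D\}$, and let $\mathscr{I}$ be the ideal of $\mathscr{E}$ consisting of the elements that vanish on~$D$. The image of $\mathscr{I}$ in the semisimple algebra $\mathscr{E}/\operatorname{rad}\mathscr{E}$ has an identity; lift it to $\Xi\in\mathscr{I}$. Choose an element of $\mathscr{E}$ which restricts to~$\Theta_m$, multiply it on the left by $1-\Xi$, and call the result~$\Phi_m$. It still restricts to~$\Theta_m$.

A simple $\mathscr{E}$-module is annihilated either by $1-\Xi$, and hence by each~$\Phi_m$, or by~$\mathscr{I}$. In the latter case it is a module over the algebra $\mathscr{E}/\mathscr{I}$ of operators on~$D$. In both cases $\Sigma_K\cup\{\Phi_m\}_m$ acts stably on it. Consequently
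\begin{equation}\label{stable}
\Sigma_K\cup\{\Phi_m:m\in N\}\text{ is stable in }B^e\text{ for every }K.
\end{equation}

Below we use repeatedly that the norm of a linear or bilinear map on an $\ell_1$-sum is the maximum of its norms on the summands, or on pairs of summands.

\smallskip\noindent\emph{Step 2: the norm on $A'$.} Write $J^i=V_i\oplus J^{i+1}$ for $i\ge1$. By (R2), each $J^i$ is invariant under $\Sigma(A)\cup\{\Phi_m\}_m$. Using~\eqref{stable}, give $V_i\cong J^i/J^{i+1}$ a norm $\|\cdot\|_i$ for which this set acts by strict contractions. For $\delta>0$, define
\[ \Bigl\|a+\sum_iv_i\Bigr\|=\|a\|+\sum_i\delta^{i^2}\|v_i\|_i\qquad(a\in A,\ v_i\in V_i). \]
As $\delta\to0$, the norm of any fixed linear map $V_i\to J^{i+1}$ or $A\to J$ tends to~$0$. So does the norm of the multiplication $V_i\times V_l\to J^{i+l}$, because $(i+l)^2>i^2+l^2$. On~$J$ we have $\Phi-FP=\Phi$ and $\Phi_m-\tilde\psi_m\otimes w_m=\Phi_m$, while the latter difference maps $A$ into~$J$. Hence, for small~$\delta$, conditions (S1) and (S2) hold on~$A'$ for the pairs listed in~(iv), we have $\|k_0\|\le\eps$, and the second inequality in~(v) holds. Fix such a~$\delta$, let $K$ be the unit ball of~$J$, and set $\Sigma'=\Sigma_K\cup\{\Phi_m\}_m$.

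\smallskip\noindent\emph{Step 3: the norms on $H_m(B)$.} Let $m$ be any meet-irreducible element, and let $G_0$ be the image of $J\cap B_{m^*}$ in~$H_m(B)$. Write the kernel of the projection induced by $P_m$ as $G_0\oplus G_1$, so that $H_m(B)=G_0\oplus H_m(A)\oplus G_1$. The subspace $G_0$ is $\Sigma'$-invariant.

We claim that $G_0\oplus H_m(A)$ is also invariant, and that $\Sigma'$ acts on its quotient $H_m(A)$ by strict contractions. For $\Sigma_K$ this follows from~(S3). For $m'\in N$ and $a\in A_{m^*}$, we have $\Phi_{m'}a\in\phi_{m'}(a)w_{m'}+J$ by~(R2). There are three cases:
\begin{itemize}
\item if $m<m'$, then $m^*\le m'$, so $\phi_{m'}(a)=0$;
\item if $m\not\le m'$, then $w_{m'}\in J+B_m$ by (R4);
\item if $m=m'$, then $w_{m'}\in b+J+B_m$ by (R4).
\end{itemize}
Thus $\Phi_{m'}a\in\delta_{m,m'}\phi_{m'}(a)b+J+B_m$. The term from~$J$ lies in $B_{m^*}$ because all the other terms do. So $\Phi_{m'}$ acts on the quotient as~$0$ or as $\phi_m\otimes b$, which has norm at most~$1/2$. This proves the claim.

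Give $G_0$ and $G_1\cong H_m(B)/(G_0\oplus H_m(A))$ norms for which $\Sigma'$ acts by strict contractions. For small $\eta>0$, the set $\Sigma'$ then acts by strict contractions for the norm
\[ |h_0+h+h_1|_m=\eta|h_0|+|h|_m+\eta^{-1}|h_1|\qquad(h_i\in G_i,\ h\in H_m(A)), \]
and (iii) holds.

\smallskip\noindent\emph{Step 4: the norm on $B$.} Norm $U_1\cong D/A'$ so that $\Sigma_K$ acts by strict contractions, and $U_2\cong B/D$ so that $\Sigma'$ does. For $t>1$, define
\[ \|y+u_1+u_2\|=\|y\|+t\|u_1\|_{U_1}+t^2\|u_2\|_{U_2}\qquad(y\in A',\ u_i\in U_i), \]
so that (i) holds, and let $t\to\infty$. Any fixed linear map $U_1\to A'$ or $U_2\to D$ has norm $O(1/t)$. So does the multiplication on each $U_i\times U_l$, because $U_1U_1\subseteq D$. This gives (S1) for large~$t$.

It also gives (S2). Indeed, $\Phi-FP$ equals $\Phi$ on $U_1\oplus U_2$, while $\Phi_m-\tilde\psi_m\otimes w_m$ maps $U_1$ into~$J$ and equals $\Phi_m$ on~$U_2$. The maps $P_z-P$ and $\tilde\psi_m-\phi_mP$ vanish on~$A'$, so their norms are $O(1/t)$; this completes (ii) and~(v). Finally, the unit ball of $B$ shrinks to that of~$A'$, so $\Sigma(B)$ eventually lies in any given neighbourhood of~$\Sigma'$. Hence (S3) follows from \eqref{stable} and Step~3.
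\end{proof}

\subsection*{The limit}
We now construct stages $A^{(0)}\subseteq A^{(1)}\subseteq\cdots$ by repeated use of Proposition~\ref{norming}. Let $P^n$ and $P_z^n$ be the resulting projections of $A^{(n+1)}$ onto~$A^{(n)}$, and let $\eps_n$ be the tolerance used at that step. Since $A^{(n)}$ is finite-dimensional, there is $C_n\ge1$ such that
\begin{equation}\label{angle}
\dist(a,A^{(n)}_{x\wedge y})\le C_n\bigl(\dist(a,A^{(n)}_x)+\dist(a,A^{(n)}_y)\bigr)\qquad(a\in A^{(n)},\ x,y\in Q).
\end{equation}
We require that $C_n\eps_n\le2^{-n-1}$ and $\eps_{n+1}\le\eps_n/2$. Let $\Pi^n$ and $\Pi_z^n$ be the projections onto $A^{(n)}$ which are given on $A^{(k+1)}$, for $k\ge n$, by $P^n\cdots P^k$ and $P_z^n\cdots P_z^k$, respectively.

It remains to say which resolutions are used. A \emph{test functional} for a meet-irreducible~$m$ is a functional $\phi=f\circ\Pi_m^n$, where $f$ is a coordinate functional of the basis of $A^{(n)}$ that annihilates~$A_m^{(n)}$. For $k\ge n$, its restriction to $A^{(k)}$ is known once $A^{(k)}$ has been constructed. This restriction annihilates $A_m^{(k)}$ and satisfies $|\phi|_m\le|f|_m$, by Proposition~\ref{norming}(ii)--(iii). There are two kinds of \emph{tasks}.
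\begin{enumerate}[label=(T\arabic*)]
\item A prime $p$ and a test functional $\phi_p$ for~$p$ are given. To perform the task at a stage~$A$, use the resolution from Proposition~\ref{primestep}, with $b=c_p$ and $k_0=0$.
\item An element $d\ne0$, a basis element $b$ of some $A^{(n)}$ with $\deg b\le d$, and a test functional $\phi_m$ for each $m\in N(d)$ are given. To perform the task at a stage~$A$, use admissibility to write $b=b^\circ+b^+$ with $b^\circ\in A_d^\circ$ and $b^+\in A_d\cap A^+$. Then use the resolution and the element $k_0$ that Proposition~\ref{splitstep} provides for~$b^+$.
\end{enumerate}
In (T2), if $e_p\le d$ and $m\in N(d)$, then $e_p=e_p^2\le d^2\le m$. Hence $b^\circ\in A_m$, so $|b^+|_m=|b|_m$, and this number does not depend on the stage. For each task we may therefore multiply its functionals by positive constants, once and for all, so that the hypothesis of Proposition~\ref{norming} holds at every stage at which the task is defined. Only finitely many new tasks appear at each stage, so we can arrange that every task is performed infinitely often.

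\begin{proof}[Proof of Theorem~\ref{algebra}]
Let $\fA$ be the completion of $\bigcup_nA^{(n)}$. It is an approximately finite-dimensional unital Banach algebra; an equivalent renorming at the end gives $\|1\|=1$. As a Banach space, $\fA$ is the $\ell_1$-sum of the finite-dimensional spaces $A^{(0)}$ and $\ker P^n$ $(n\ge0)$. Thus it has the Schur property, $\|\Pi^n\|\le1$, and $\Pi^na\to a$ for each $a\in\fA$. Moreover,
\begin{equation}\label{close}
\|\Pi_z^n-\Pi^n\|\le\prod_{k\ge n}(1+\eps_k)-1\le4\eps_n.
\end{equation}

Let $I_z$ be the closure of $\bigcup_nA_z^{(n)}$. This is a closed ideal, and $\Pi_z^n(I_z)\subseteq A_z^{(n)}$, so $I_z\cap A^{(n)}=A_z^{(n)}$. By~\eqref{generators}, applied to $g_xg_1$, we have $I_x\subseteq I_z$ if and only if $x\le z$. For $a\in I_x\cap I_y$, \eqref{angle} and~\eqref{close} give $\dist(\Pi^na,A^{(n)}_{x\wedge y})\le8C_n\eps_n\|a\|\to0$. Therefore
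\begin{equation}\label{meets}
I_x\cap I_y=I_{x\wedge y}.
\end{equation}
Further, if $m$ is meet-irreducible and $a\notin I_m$, then $\Pi_m^na\notin A_m^{(n)}$ for some~$n$, because $\Pi_m^na\to a$. So some test functional for~$m$ is non-zero at~$a$.

Let $I$ be a closed ideal of~$\fA$. We claim that, if one of the functionals $\phi_m$ of a task is non-zero on~$I$, then the elements $w_m$ produced by successive performances of this task satisfy
\begin{equation}\label{approach}
\dist(w_m,I)\to0.
\end{equation}
Take $a\in I$ with $\phi_m(a)\ne0$, and suppose that the task is performed in passing from $A^{(n)}$ to~$A^{(n+1)}$. By Proposition~\ref{norming}(iv) and (S2) at all later stages, the operator $\Phi_m-(\tilde\psi_m\Pi^{n+1})\otimes w_m$ has norm at most~$1$ on~$\fA$. By Proposition~\ref{norming}(v), it has norm at most $\eps_n$ on~$A^{(n)}$, and the scalar $\lambda_n=\tilde\psi_m(\Pi^{n+1}a)$ satisfies
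\[ \|\Phi_ma-\lambda_nw_m\|\le\eps_n\|a\|+\|a-\Pi^na\|,\qquad |\lambda_n-\phi_m(\Pi^na)|\le\eps_n\|a\|. \]
Since $\Phi_ma\in I$ and $\lambda_n\to\phi_m(a)\ne0$, the claim follows.

By \eqref{meets}, there is a least $d\in Q$ with $I\subseteq I_d$. We show that $I=I_d$; we may suppose that $d\ne0$. For each meet-irreducible $m$ with $d\not\le m$, we have $I\not\subseteq I_m$, so we can choose a test functional $\phi_m$ for~$m$ which is non-zero on~$I$. Applying \eqref{approach} to the tasks~(T1), we find that $c_p\in I$ whenever $e_p\le d$. Thus $I$ contains $(A^{(n)})_d^\circ$ for all~$n$.

Now let $b$ be a basis element of some stage with $\deg b\le d$. Whenever the task~(T2) for $d$, $b$ and $(\phi_m)_{m\in N(d)}$ is performed at~$A^{(n)}$, \eqref{splitting} gives
\[ \dist(b,I)=\dist(b^+,I)\le\eps_n+\sum_{m\in N(d)}\dist(w_m,I). \]
By \eqref{approach}, $b\in I$. Hence $I=I_d$, and $x\mapsto I_x$ is an order isomorphism of $Q$ onto $\Id\fA$.

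Finally, the closed span of $I_xI_y$ is a closed ideal contained in~$I_{xy}$, so it equals $I_z$ for some $z\le xy$. It contains $g_xg_y$, and therefore $z=xy$ by~\eqref{generators}.
\end{proof}

\section{The construction of the space $X$: the proof of Proposition~\ref{calkin}}\label{secX}
\noindent
We use the Bourgain--Delbaen construction~\cite{bd}. The coding, the rapidly increasing and dependent sequences, and the decomposition by local weight are all adapted from Argyros and Haydon~\cite{ah}. Vector-valued coordinates were introduced by Zisimopoulou~\cite{zi}. Liu and Shen~\cite{ls1} use coordinates in finite-dimensional modules, together with test vectors similar to the vectors $u_n$ below. In our setting the algebra acts only modulo compact operators.

Let $\fA$ be as in Proposition~\ref{calkin}, normed so that $\|1\|=1$, and let $(A^{(n)})_{n\ge0}$ be an increasing sequence of finite-dimensional unital subalgebras with dense union. All other notation is now reset. Define
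\[ n_0=1,\qquad m_1=4,\qquad n_j=m_j^3(4n_{j-1})^{m_j+1},\qquad m_{j+1}=n_j^2\qquad(j\in\N). \]

\subsection*{The set $\Gamma$ and the space $X$}
A \emph{form} on a set $\Gamma$ is a map $b^*\colon\fA^\Gamma\to\fA$ given by $b^*(x)=\sum_\eta x(\eta)b_\eta$, where only finitely many of the coefficients $b_\eta\in\fA$ are non-zero. We set $\|b^*\|=\sum_\eta\|b_\eta\|$ and $e_\eta^*(x)=x(\eta)$.

We recursively define finite sets $\Delta_n$, whose elements have \emph{rank}~$n$, and write $\Gamma_n=\bigcup_{k\le n}\Delta_k$, with $\Gamma_0=\emptyset$, and $\Gamma=\bigcup_n\Gamma_n$. Each element also has an \emph{index} and an \emph{age}. We use an extra symbol~$o$, of rank and age~$0$. Along with the recursion, we choose:
\begin{itemize}
\item distinct even integers $\sigma(j,\xi)>\max\{j,\rank\xi\}$ for $j\in\N$ and $\xi\in\Gamma\cup\{o\}$;
\item increasing finite sets $B_n$, where $B_n$ is a $2^{-n}$-net in the set of forms of norm at most~$1$ that are supported on~$\Gamma_n$ and have coefficients in~$A^{(n)}$, and $B_n$ contains $0$ and $e_\eta^*$ for each $\eta\in\Gamma_n$.
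\end{itemize}
The set $\Delta_n$ consists of all quadruples $\gamma=(n,j,\xi,b^*)$ such that:
\begin{itemize}
\item $1\le j\le n$ and $b^*\in B_{n-1}$;
\item either $\xi=o$, or $\xi\in\Gamma_{n-1}$ has index $j$ and age less than $n_j$;
\item if $j$ is odd, then $b^*=e_\eta^*$ for some $\eta$ of index $\sigma(j,\xi)$.
\end{itemize}
The index of $\gamma$ is $\ind\gamma=j$, and its age is one more than that of~$\xi$.

For $x\in\fA^\Gamma$, put $x(o)=0$ and $P_0x=0$. By recursion on the rank, define
\[ d_\gamma^*(x)=x(\gamma)-x(\xi)-\frac1{m_j}b^*(x-P_{\rank\xi}x)\qquad\bigl(\gamma=(n,j,\xi,b^*)\bigr), \]
where $P_px$ is the unique function that agrees with $x$ on $\Gamma_p$ and is annihilated by each $d_\gamma^*$ with $\rank\gamma>p$. Thus $P_p$ is truncation in the coordinates $d_\gamma^*$, and $P_pP_q=P_{\min\{p,q\}}$. For a finite interval $E\subseteq\N$, set $P_E=P_{\max E}-P_{\min E-1}$, with $P_\emptyset=0$.

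With $\|\cdot\|$ denoting the supremum norm, we have
\begin{equation}\label{bdbound}
\|P_qx\|\le2\|x|_{\Gamma_q}\|.
\end{equation}
This follows by induction on the rank of the coordinate, for all $q$ at once. Indeed, suppose that $\|x|_{\Gamma_q}\|\le1$, and let $\gamma=(n,j,\xi,b^*)$ with $n>q$ and $p=\rank\xi$. If $p\ge q$, then $P_qx(\gamma)=P_qx(\xi)$. If $p<q$, then $P_qx(\gamma)=x(\xi)+m_j^{-1}b^*(P_qx-P_px)$, which has norm at most $1+4/m_j\le2$.

By another induction, $x\mapsto P_px(\gamma)$ is a form supported on $\Gamma_{\rank\gamma}$ with coefficients in $A^{(\rank\gamma)}$. Hence $P_p$ commutes with left multiplication by elements of~$\fA$, and it preserves the space
\[ X_0=\{x\in\fA^\Gamma: x(\gamma)\in A^{(\rank\gamma)}\text{ for each }\gamma\in\Gamma\}. \]
Define $X$ to be the closure of $\bigcup_nP_nX_0$ in $\ell_\infty(\Gamma;\fA)$. Each $P_nX_0$ is finite-dimensional, so the operators $P_n$ are the canonical projections of an FDD for~$X$.

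An element $\gamma$ of index $h$ and age $\alpha\le n_h$ is the last member of a unique \emph{chain} $\xi_r=(p_r,h,\xi_{r-1},b_r^*)$, $1\le r\le\alpha$, where $\xi_0=o$ and $p_0=0$. Summing the definitions of the forms $d_{\xi_r}^*$, we obtain
\begin{equation}\label{analysis}
x(\gamma)=\sum_{r=1}^\alpha d_{\xi_r}^*(x)+\frac1{m_h}\sum_{r=1}^\alpha b_r^*(P_{(p_{r-1},p_r)}x).
\end{equation}
For $x\in X$, set
\[ [x]_h=\sup\{\|P_Ex(\gamma)\|:\ind\gamma=h,\ E\text{ a finite interval}\},\qquad [x]=\sup_h\,[x]_h. \]
Then $\|x\|\le[x]\le4\|x\|$ and $[P_Ex]\le[x]$. Also $\|d_\gamma^*(x)\|\le[x]$, because $d_\gamma^*(x)=P_{\{\rank\gamma\}}x(\gamma)$.

\subsection*{Rapidly increasing sequences}
A sequence $(x_k)$ in $X$ is a \emph{block sequence} if $x_k=P_{E_k}x_k$ for some non-empty finite intervals $E_1<E_2<\cdots$; zero terms are allowed. For a finite set $I$ of subscripts, write $x_I=\sum_{k\in I}x_k$. We call a block sequence a \emph{$C$-RIS}, or simply a \emph{RIS}, if $[x_k]\le C$ for all~$k$ and
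\[ \sum_{k\in I}[x_k]_h\le C\Bigl(1+\frac{|I|}{m_h}\Bigr)\qquad(h\in\N,\ I\text{ finite}). \]
A subsequence of a RIS is a RIS, and so is a block sequence which is the sum of two RIS.

\begin{lemma}\label{local}
\begin{enumerate}
\item Suppose that $x=P_qx\in X$ vanishes at every $\gamma\in\Gamma_q$ of index~$h$, as is automatic if $h>q$. Then $[x]_h\le2[x]/m_h$.
\item Let $(x_k)$ be a bounded block sequence with $x_k=P_{q_k}x_k$, and set $H_k=\{\ind\gamma:\gamma\in\Gamma_{q_k},\ x_k(\gamma)\ne0\}$. If the sets $H_k$ have finite union or are pairwise disjoint, then $(x_k)$ is a RIS.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to show that $\|P_sx(\gamma)\|\le[x]/m_h$ when $s\le q$ and $\ind\gamma=h$. This value is~$0$ if $\rank\gamma\le s$. Otherwise, let $\xi_r$ be the first member of the chain of~$\gamma$ with $p_r>s$. Then $P_sx(\gamma)=P_sx(\xi_r)=x(\xi_{r-1})+m_h^{-1}b_r^*(P_{(p_{r-1},s]}x)$, and $x(\xi_{r-1})=0$. Clause~(ii) follows from~(i).
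\end{proof}

\begin{lemma}\label{upper}
Let $(x_k)_{k=1}^{n_j}$ be a block sequence with $[x_k]\le C$, and let $m_j^{-2}\le\theta\le1$. Suppose that $[x_I]_h\le C(1+\theta|I|)$ for all $h\ge j$ and all intervals~$I$. Then $x=\sum_kx_k$ satisfies
\[ [x]\le2C\theta n_j\qquad\text{and}\qquad[x]_h\le2C\theta n_j/m_h\quad(h<j). \]
\end{lemma}

\begin{proof}
Set $n=n_{j-1}$, and apply \eqref{analysis} to $P_Ex_I$ and an element $\gamma$ of index $h<j$. Each $d_{\xi_r}^*$ sees at most one~$x_k$, and each interval $E\cap(p_{r-1},p_r)$ cuts at most two of them. So there are disjoint intervals $I_1,\ldots,I_n\subseteq I$, possibly empty, such that
\begin{equation}\label{recursion}
\|P_Ex_I(\gamma)\|\le3Cn+\frac1{m_h}\sum_{r=1}^n[x_{I_r}].
\end{equation}
Using \eqref{recursion} for $h<j$ and the hypothesis for $h\ge j$, we obtain by induction on $l\ge0$ that
\[ [x_I]\le C(4n)^l+C\max\{\theta,2^{-l}\}|I| \]
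for every interval~$I$. Take $l=m_j$, so that $2^{-l}\le\theta$ and $(4n)^{l+1}=n_j/m_j^3$. One more application of \eqref{recursion} gives $[x]_h\le Cn_j/m_j^3+C\theta n_j/m_h\le2C\theta n_j/m_h$ for $h<j$. For $h\ge j$, we have $[x]_h\le C(1+\theta n_j)\le2C\theta n_j$.
\end{proof}

The lemma applies with $\theta=1/m_j$ to any $n_j$ terms of a $C$-RIS, even after they have been multiplied by unimodular scalars. Their average therefore has norm at most $2C/m_j$, and so \emph{every RIS is weakly null}.

\begin{lemma}\label{rigid}
Let $T\in\sB(X)$, let $(x_k)$ be a RIS, and let $(b_k^*)$ be a bounded sequence of forms with $b_k^*(x_k)\to0$. Then $b_k^*(Tx_k)\to0$.
\end{lemma}

\begin{proof}
Suppose not, and let $(x_k)$ be a $C$-RIS. By the Schur property, $(b_k^*(Tx_k))$ is not weakly null in~$\fA$. After passing to a subsequence, and rescaling and perturbing the forms, we may suppose that $b_k^*\in\bigcup_nB_n$, that $\sum_k\|b_k^*(x_k)\|\le C$, and that $\real f(b_k^*(Tx_k))\ge2\delta$ for all~$k$, where $f\in\fA^*$ has norm~$1$ and $\delta>0$. Since $(Tx_k)$ is weakly null, we can pass to a further subsequence and find $0=q_0<q_1<\cdots$ such that, with $y_k=P_{(q_{k-1},q_k)}Tx_k$,
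\[ x_k=P_{(q_{k-1},q_k)}x_k,\qquad b_k^*\in B_{q_k-1},\qquad\sum_k\|Tx_k-y_k\|\le\delta. \]
In particular, $\real f(b_k^*(y_k))\ge\delta$.

Fix an odd $j$, and set $n=n_j$, $\xi_0=o$ and $p_0=0$. For $r=1,\ldots,n$ in turn, put $j_r=\sigma(j,\xi_{r-1})$, choose an interval $K_r$ of $n_{j_r}$ integers with $q_{\min K_r-1}\ge j_r$, and set
\[ z_r=\frac{m_{j_r}}{n_{j_r}}\sum_{k\in K_r}x_k,\qquad z_r'=\frac{m_{j_r}}{n_{j_r}}\sum_{k\in K_r}y_k. \]
Since $j_r$ is even, there is an element $\eta_r$ of index $j_r$ whose chain has ranks $q_k$ and forms~$b_k^*$ for $k\in K_r$. Let $p_r=\rank\eta_r+1$ and $\xi_r=(p_r,j,\xi_{r-1},e_{\eta_r}^*)\in\Gamma$. Then $p_{r-1}<j_r<p_r$, and $z_r$ and $z_r'$ are fixed by $P_{(p_{r-1},p_r)}$.

Note that $m_{j_r}\ge n^2$. By \eqref{analysis} and the definition of~$z_r$,
\begin{equation}\label{pair1}
\real f(z_r'(\eta_r))\ge\delta,\qquad\|z_r(\eta_r)\|\le C/n,\qquad\|d_\gamma^*(z_r)\|\le C/n\quad(\gamma\in\Gamma).
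\end{equation}
Lemma~\ref{upper}, together with the RIS inequality for $h>j_r$, gives
\begin{equation}\label{pair2}
[z_r]\le2C,\qquad[z_r]_h\le2C/m_{\min\{h,j_r\}}\quad(h\ne j_r).
\end{equation}
We claim that
\begin{equation}\label{dependent}
[z_I]_h\le10C(1+|I|/m_j^2)\qquad\text{for all }h\ge j\text{ and all intervals }I\subseteq\{1,\ldots,n\}.
\end{equation}
By \eqref{pair2} and Lemma~\ref{local}(i), $[z_r]_h\le4C/m_h$ unless $j_r\le h\le p_r$, which happens for at most one~$r$. This proves \eqref{dependent} for $h>j$.

For $h=j$, let $\gamma$ have chain $\xi_s'=(p_s',j,\xi_{s-1}',e_{\eta_s'}^*)$, and expand $P_Ez_I(\gamma)$ by~\eqref{analysis}. The first sum has norm at most~$C$ by~\eqref{pair1}. The norm of the second is at most the sum of the numbers
\[ t_{r,s}=\|P_{E\cap(p_{s-1}',p_s')}z_r(\eta_s')\|. \]
If $\ind\eta_s'\ne j_r$, then $t_{r,s}\le2C/n^2$ by~\eqref{pair2}, since both indices exceed~$j$. These terms contribute at most~$2C$. If $\ind\eta_s'=j_r$, then $\xi_{s-1}'=\xi_{r-1}$ by the injectivity of~$\sigma$, and so $s=r$. If there are such~$r$, let $l$ be the largest. For $r<l$ we have $\xi_r'=\xi_r$, so $t_{r,r}=\|P_Ez_r(\eta_r)\|$. This is at most $C/n$, except for the at most two values of~$r$ for which $E$ cuts~$z_r$. These two terms and $t_{l,l}$ are each at most~$2C$. Altogether $\|P_Ez_I(\gamma)\|\le C+2C+C+6C$, which proves~\eqref{dependent}.

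Set $z=\sum_rz_r$ and $z'=\sum_rz_r'$. Lemma~\ref{upper} and \eqref{dependent} give $\|z\|\le20Cn/m_j^2$. On the other hand, $z'(\xi_n)=m_j^{-1}\sum_rz_r'(\eta_r)$ by~\eqref{analysis}. Hence
\[ \frac{\delta n_j}{m_j}\le\|z'\|\le\|Tz\|+\delta\le\frac{20C\|T\|n_j}{m_j^2}+\delta, \]
which is false for large odd~$j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{calkin}]
For $n\ge2$, let $\gamma_n=(n,2,o,0)$, and let $u_n$ be the image under~$P_n$ of the function with value $1\in\fA$ at~$\gamma_n$ and $0$ elsewhere. Then $\|u_n\|\le2$, and $(u_n)$ is a RIS by Lemma~\ref{local}(ii). Since $d_{\gamma_n}^*=e_{\gamma_n}^*$, we have $u_n(\gamma_l)=\delta_{n,l}1$, and $x(\gamma_n)\to0$ for each $x\in X$.

For $a\in A^{(n)}$, the formula $T_ax=a(x-P_nx)$ defines an operator on~$X$, because $x-P_nx$ vanishes on~$\Gamma_n$. We have $\|T_a\|\le3\|a\|$. Modulo finite-rank operators, $T_a$ is independent of~$n$, and $a\mapsto T_a$ is a unital homomorphism. Since $(u_l)$ is weakly null and $T_au_l(\gamma_l)=a$ for $l>n$, the essential norm of $T_a$ is at least $\|a\|/2$. We thus obtain an isomorphic embedding of $\fA$ into $\sB(X)/\sK(X)$, and it remains to prove that it is onto. Fix $T\in\sB(X)$.

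First, the elements $a_n=Tu_n(\gamma_n)$ form a Cauchy sequence. Otherwise there is $\delta>0$ such that each $n$ admits arbitrarily large~$l$ with $\|a_n-a_l\|\ge\delta$. For fixed~$n$, both $Tu_n(\gamma_l)$ and $Tu_l(\gamma_n)$ tend to~$0$ as $l\to\infty$, the latter because evaluation at $\gamma_n$ has finite rank on~$X$. So we can choose a RIS of vectors $u_n+u_l$ such that the forms $e_{\gamma_n}^*-e_{\gamma_l}^*$ annihilate these vectors, but have values of norm at least $\delta/2$ at their images under~$T$. This contradicts Lemma~\ref{rigid}. Let $a=\lim a_n$, and define $S\colon X\to\ell_\infty(\Gamma;\fA)$ by $Sx=Tx-ax$.

Second, $\|Sx_k\|\to0$ for every RIS $(x_k)$. Otherwise we may suppose that $\|Sx_k(\eta_k)\|\ge\delta>0$ for some $\eta_k\in\Gamma$. Choose $l_k>\rank\eta_k$ so large that $x_k=P_{l_k-1}x_k$ and that $Tx_k(\gamma_{l_k})$ and $Tu_{l_k}(\eta_k)$ have norm at most~$1/k$. After passing to a subsequence, $(x_k+u_{l_k})$ is a RIS. The uniformly bounded forms
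\[ b_k^*(y)=y(\eta_k)-y(\gamma_{l_k})\,x_k(\eta_k) \]
satisfy $b_k^*(x_k+u_{l_k})=0$ and $b_k^*(T(x_k+u_{l_k}))-Sx_k(\eta_k)\to0$. This again contradicts Lemma~\ref{rigid}.

Third, $\|S(I_X-P_n)\|\to0$. Otherwise there is a bounded block sequence with $x_k=P_{(q_{k-1},q_k]}x_k$ and $\inf_k\|Sx_k\|>0$. Let $y_k^h\in X$ be the image under $P_{q_k}$ of the function that agrees with~$x_k$ at the elements of index at most~$h$ and vanishes elsewhere. It is fixed by $P_{(q_{k-1},q_k]}$ and has norm at most~$2\|x_k\|$. For fixed~$h$, Lemma~\ref{local}(ii) shows that $(y_k^h)_k$ is a RIS. So we can choose $0=k_0<k_1<\cdots$ such that $\|Sy_{k_i}^{h_i}\|\le1/i$, where $h_i=q_{k_{i-1}}$. On $\Gamma_{q_{k_i}}$, the vector $x_{k_i}-y_{k_i}^{h_i}$ is non-zero only at elements whose index lies in $(h_i,h_{i+1}]$. By the same lemma, these vectors also form a RIS. Hence $\|Sx_{k_i}\|\to0$, a contradiction.

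Finally, for $a'\in\bigcup_nA^{(n)}$, we obtain
\[ \dist(T-T_{a'},\sK(X))\le\limsup_{n\to\infty}\|(T-T_{a'})(I_X-P_n)\|\le3\|a-a'\|. \]
Letting $a'\to a$, we see that $T+\sK(X)$ is the image of~$a$.
\end{proof}

\section{The lattice of closed ideals of $\sB(X)$: the proofs of Theorem~\ref{main} and Corollary~\ref{examples}}\label{secL}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Every non-zero ideal of $\sB(X)$ contains the finite-rank operators, so their closure is the only atom. The product $(I,J)\mapsto\overline{\operatorname{span}}\,IJ$ is associative, distributes over closed sums, and has $\sB(X)$ as its identity.

(c)$\Rightarrow$(b). Let $k$ be the atom of~$L$. Then $Q=L\setminus\{0\}=\{x:x\ge k\}$ is a residuated lattice for the product $(x,y)\mapsto xy\vee k$. By Theorem~\ref{algebra} and Proposition~\ref{calkin}, there is a Banach space $X$ with an FDD such that $\Id(\sB(X)/\sK(X))\cong Q$. As $X$ has an FDD, $\sK(X)$ is the closure of the finite-rank operators, so it lies in every non-zero closed ideal. Hence $\Id\sB(X)\cong L$.
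\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
The one-element lattice is realized by $X=\K$. By the preceding proof, any other finite lattice is the lattice of non-zero closed ideals of some $\sB(X)$ if and only if it can be residuated, and $X$ may then be chosen separable.

A distributive lattice is residuated by its meet. In $K\dotplus2^1$, let $1$ be the identity and let all other products be~$0$. This multiplication distributes over joins because $y\vee z=1$ only if $y=1$ or $z=1$.

Let $r$ be the top of~$K$. The lattice $K\dotplus2^2$ can be identified with the set of matrices
\[ \begin{pmatrix}\alpha&x\\0&\beta\end{pmatrix}\qquad\bigl(\alpha,\beta\in\{0,1\},\ x\in K,\text{ and }x=r\text{ unless }\alpha=\beta=0\bigr), \]
ordered entrywise. It is residuated by matrix multiplication, with join in place of addition.

Finally, let $K$ be the five-element lattice with atoms $x_1,x_2,x_3$ and top~$r$, and assume that $K\dotplus2^3$ is residuated. Distinct atoms have product~$0$, and $r$ is the join of any two of them. Hence $x_ir=0$ for each~$i$, and so $r^2=0$. Let $e_1,e_2,e_3$ be the elements covering~$r$. Their join is~$1$, and they are idempotent by Lemma~\ref{lattice}(i), being the elements $e_p$ for the three coatoms~$p$. Since $x_1=\bigvee_{i,j}e_ix_1e_j$ is an atom, we have $x_1=e_ix_1e_j$ for some $i$ and~$j$. Choose $l\notin\{i,j\}$. Then
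\[ x_1\le e_ie_le_j=(e_ie_l)(e_le_j)\le(e_i\wedge e_l)(e_l\wedge e_j)=r^2=0, \]
which is absurd.
\end{proof}

\end{document}
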